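\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem{theorem}
\declaretheorem{proposition}
\declaretheorem{lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\polylog}{\tilde{\mathcal{O}}(1)}
\newcommand{\G}{\mathtt{G}}
\newcommand{\Trim}{\textnormal{\textsc{Trim}}}
\newcommand{\Tour}{\textnormal{\textsc{Tour}}}
\newcommand{\Walk}{\textnormal{\textsc{Walk}}}

\title{Enumerating All Directed Spanning Trees with Constant Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of listing the $N$ directed spanning trees of a rooted directed graph with $n$ nodes and $m$ edges, where each tree is described by its difference from the previous one. Gawrychowski and Knapik [arXiv 2026] achieved the optimal total time $\Oh(n+m+N)$ in linear space. Their algorithm spends constant time per tree on average, but its worst-case delay is bounded only by $\Oh(m)$.

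We reduce the worst-case delay to $\Oh(1)$, with $\Oh(n+m)$ preprocessing time and $\Oh(n+m)$ space. The algorithm is deterministic, works for every directed multigraph, and replaces at most three edges between consecutive trees. The main new ingredient is that every directed spanning tree extends to a subgraph with few directed spanning trees, such that each remaining edge can be exchanged into either none or many of them. This lets us schedule the expensive steps of the recursion far apart.
\end{abstract}

\section{Introduction}

An enumeration algorithm can be judged by its total running time or by its \emph{delay}, the longest time that passes between two consecutive solutions. The second measure is more demanding, and it is the relevant one when the solutions are consumed as they appear or the process may be stopped early. The best one can ask for is constant delay after linear preprocessing, within linear space.

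We obtain this guarantee for directed spanning trees, also called arborescences. The input is a directed graph with $n$ nodes, $m$ edges and a root $r$, and the task is to list its $N$ spanning trees directed away from $r$. As usual, the first tree is written out in full, and each later tree is given by the edges to be removed and added.

Gabow and Myers~\cite{GM78} solved this problem in $\Oh(n+m+Nm)$ time, and Kapoor and Ramesh~\cite{KR00} in $\Oh(n^3+Nn)$ time. Hariharan, Kapoor, and Kumar~\cite{HKK95} and Uno~\cite{Uno98} obtained polylogarithmic amortised time per tree. Recently, Gawrychowski and Knapik~\cite{GK26} reached $\Oh(n+m+N)$ total time and $\Oh(n+m)$ space, with delay $\Oh(m)$.

Constant delay requires consecutive trees to differ in $\Oh(1)$ edges. Knuth~\cite[Exercise 7.2.1.6--102]{Knuth} asked whether a single exchange per step always suffices. Bonamy, Hoffmann, Legrand-Duchesne, and Rote~\cite{BHLR26} confirmed this for tournaments, and Liu and Wong~\cite{LW26} generated such orders in constant amortised time for complete and split digraphs. Chen~\cite{Chen26} proved that such an order exists for every graph. The same preprint proposes a construction in $\Oh(n+m+N)$ time, which uses $\Oh(n+m+N)$ space and may compute the entire order before reporting anything.

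\paragraph{Overview of the previous algorithms.}
The algorithms of~\cite{Uno98,GK26} split the arborescences according to the edges they contain. They \emph{trim} each subproblem, discarding the edges that occur in no arborescence and contracting those that occur in all. Trimming takes linear time, which is affordable when the subproblem has many solutions. Gawrychowski and Knapik showed that a trimmed graph with few solutions consists of few bidirected paths, and used this to trim its subproblems faster. In their analysis, the work in a recursive call is charged to all arborescences reported below it. These may be reported much later, so the analysis does not control short stretches of the execution. Moreover, consecutive trees may differ in many edges.

\paragraph{Our result.}
We keep the time and space bounds of~\cite{GK26} and make the delay constant.

\begin{restatable}{theorem}{mainthm}
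\label{thm:main}
There is a deterministic algorithm that, given a rooted directed multigraph with $n$ nodes and $m$ edges, lists its arborescences with $\Oh(1)$ worst-case delay after $\Oh(n+m)$ preprocessing, using $\Oh(n+m)$ space. Each arborescence is obtained from the previous one by replacing at most three edges.
\end{restatable}

In particular, for every $t\leq N$ the first $t$ arborescences are reported in $\Oh(n+m+t)$ time. We do not obtain a single exchange per step, and leave open whether this is possible within the same bounds.

\paragraph{Overview of the new algorithm.}
We traverse a spanning tree of the \emph{flip graph}, in which two arborescences are adjacent if they differ in one edge. By standard arguments, it suffices that any $W$ consecutive moves of the traversal are computed in $\Oh(W+m)$ time.

We first achieve this for \emph{thin} graphs, which have quasi-polynomially many arborescences. Here we build on the structural insight of~\cite{GK26}: such a graph consists of polylogarithmically many chains. We eliminate one chain at a time, and show that few of the resulting subproblems need to be constructed, each in polylogarithmic time.

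In a general graph we find a thin subgraph, called a \emph{core}, such that every other edge can be flipped into either none or many of its arborescences. Each edge of the second kind defines a subproblem, which we may enter at many different moments of the traversal of the core. We choose these moments at least $m^7$ arborescences apart. This leaves enough time to prepare each part of the traversal in the background, from scratch, while the previous part is being output. Hence we need to store only one number per level of the recursion. We make no attempt to optimise the exponents or the hidden constants.

\paragraph{Computational model.}
As in~\cite{GK26}, we use the Word RAM with words of $\Omega(\log(n+m))$ bits. Space is measured in words and excludes the write-only output. All numbers that we store are polynomial in $n+m$.

\section{Preliminaries}

\paragraph{Rooted graphs.}
All graphs are directed and have a root $r$. Parallel edges are allowed, and each edge has an identifier that it keeps when its tail is changed. Loops and edges entering $r$ are discarded. A graph $G$ has $n(G)$ nodes and $m(G)$ edges, and $\Ah(G)$ is the set of its arborescences. The input graph is $\G$. We check in linear time that all its nodes are reachable from $r$, as otherwise there is nothing to list. A \emph{subgraph} always contains all nodes, and they must remain reachable from $r$. Logarithms are binary, and $\polylog$ stands for $(\log m)^{\Oh(1)}$.

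\paragraph{Directed spanning trees.}
A \emph{partial arborescence} is a tree that contains $r$ and is directed away from it. It can always be extended to an arborescence by attaching one node at a time. Every node counts as its own ancestor. An edge $e=(u,v)$ is \emph{valid} at an arborescence $T$ if $v$ is not an ancestor of $u$ in $T$. Replacing the edge of $T$ that enters $v$ by $e$ then gives an arborescence $T\oplus e$, and we say that $e$ is \emph{flipped in}.

For a set $F$ of edges with distinct heads, $G|F$ is obtained from $G$ by deleting all other edges that enter these heads. Its arborescences are those of $G$ that contain $F$. An edge is \emph{useful} in $G$ if it belongs to an arborescence of $G$, and \emph{useless} otherwise.

\begin{proposition}
\label{prop:useful}
For a graph $H$ and an edge $e=(u,v)$, not necessarily in $H$, the following are equivalent: (i) $e$ is useful in $H+e$; (ii) $H$ has a path from $r$ to $u$ avoiding $v$; (iii) $e$ is valid at some arborescence of $H$.
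\end{proposition}

\begin{proof}
In an arborescence containing $e$, the path to $u$ avoids $v$, so (i) implies (ii). Extending a simple such path to an arborescence of $H$ gives (iii), and flipping in $e$ gives (i).
\end{proof}

\paragraph{Divergent trees.}
We use the following result of Georgiadis and Tarjan.

\begin{lemma}[\cite{GT16}]
\label{lem:divergent}
Given a graph $H$, we can find in linear time arborescences $A$ and $B$ such that, whenever $v$ is an ancestor of $u$ in both, every path from $r$ to $u$ in $H$ contains $v$.
\end{lemma}

Thus the conditions of \Cref{prop:useful} hold exactly when $e$ is valid at $A$ or at $B$. With preorder and postorder numbers, this is a constant-time test.

\section{Tools and Algorithm Overview}

\paragraph{Trimming.}
Following~\cite{Uno98,GK26}, a graph is \emph{trimmed} if all its edges are useful and every node other than $r$ has at least two incoming edges. If a node $v$ has a single incoming edge $(u,v)$, then \emph{merging} $v$ into $u$ deletes $v$ and this edge, and makes $u$ the tail of all edges that left $v$. The trimmed graph $\Trim(G)$ is obtained by deleting the useless edges of $G$ and then merging every node that is left with one incoming edge. This takes linear time by \Cref{lem:divergent}. The edges that disappear by merging belong to all arborescences of $G$. Adding them back is a bijection from $\Ah(\Trim(G))$ to $\Ah(G)$ that preserves flips, and we identify these two sets. From now on we assume that $\G$ is trimmed and has $m\geq 2$ edges.

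\paragraph{Exits.}
Let $H$ be a subgraph of $G$. An \emph{exit} of $H$ is an edge of $G$ outside $H$ that is valid at some arborescence of $H$. All exits can be found in linear time.

\begin{proposition}
\label{prop:exit}
Every arborescence in $\Ah(G)\setminus\Ah(H)$ contains an exit of $H$. If $G$ has $t$ useful edges outside some $T\in\Ah(G)$, then $|\Ah(G)|\geq t+1$. In particular, a trimmed graph satisfies $m(G)\leq 2|\Ah(G)|$.
\end{proposition}

\begin{proof}
Among the edges of the arborescence that are not in $H$, one closest to the root is an exit by \Cref{prop:useful}. For the second claim, start with $H=T$ and add exits one at a time while there are any. Each addition creates a new arborescence, and by the first claim all useful edges are eventually added. In a trimmed graph, $t\geq m(G)/2$.
\end{proof}

\paragraph{Cubes.}
A \emph{cube} is an acyclic subgraph in which every node other than $r$ has one or two incoming edges. The nodes with two are \emph{binary}, and their number is the \emph{dimension}. Every choice of one incoming edge per node is an arborescence, which we call a \emph{member} of the cube. The dimension can be lowered by deleting edges.

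\paragraph{Tours.}
A \emph{tour} of $G$ from $T$ is a depth-first traversal of a spanning tree of the flip graph of $G$, rooted at $T$. It is given as a sequence of $2(|\Ah(G)|-1)$ \emph{moves}. A move names the edge to be flipped in and says whether it goes down or up the spanning tree. The next lemma combines two known techniques: the alternating output order, which goes back to Sekanina~\cite{Sek60}, and the output queue. See Uno~\cite{Uno03} for both.

\begin{lemma}
\label{lem:queue}
Suppose that a deterministic procedure uses $\Oh(m)$ space to produce some $T\in\Ah(\G)$ and then a tour of $\G$ from $T$. Suppose also that every interval of its execution in which $W$ moves are produced has $\Oh(W+m)$ steps. Then \Cref{thm:main} holds.
\end{lemma}

\begin{proof}
Let the bound be $c(W+m)$. We store the moves in a queue of capacity $2m$. During the preprocessing we run the procedure until the queue is full or the procedure ends. After each removal from the queue we resume it for $c$ steps, stopping early in the same two cases. Suppose that a move is requested when the queue is empty and the procedure has not ended. Since the queue was last full, some number $t$ of moves were removed and $t-2m$ were produced, in $ct$ steps. As $ct>c(t-2m+m)$, this is impossible. So each move is available in constant time.

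We report $T$ first. For $i\geq1$, move number $2i$ leads from odd to even depth. If it goes down, we report the arborescence that it reaches, and otherwise the one that it leaves. Thus an arborescence of even depth is reported when it is entered from its parent, and one of odd depth just before the return to its parent, so each is reported once. The report caused by move $2i$ is the arborescence reached after $2i-1$ or $2i$ moves. Hence consecutive reports are at most three moves apart.
\end{proof}

\paragraph{Algorithm overview.}
We fix the parameters
\[
\Delta=m^7 \qquad\text{and}\qquad d=\lceil\log((m+1)\Delta)\rceil=\Theta(\log m).
\]
A subgraph of $\G$ is \emph{thin} if it has at most $2^{\gamma\log^7m}$ arborescences, where $\gamma$ is a constant large enough for \Cref{sec:cores}. (The same word is used in~\cite{GK26} with a smaller threshold.) A \emph{core} of a subgraph $G$ of $\G$ is a thin subgraph $H$ of $G$ with the following property:
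\begin{quote}
For every exit $e$ of $H$ there is a cube $Q_e\subseteq H$ of dimension $d$ such that $e$ is valid at all members of $Q_e$.
\end{quote}
To \emph{construct} a core means to compute $H$ so that any requested $Q_e$ can then be produced in $\Oh(m)$ time. The algorithm tours a core, and for each exit $e$ interrupts this tour at one member of $Q_e$ to make a recursive call.

\section{Algorithm Details}
\label{sec:details}

In this section we define the tour of $\G$. We rely on three lemmas. The first two concern thin graphs and are proved in \Cref{sec:thin}.

\begin{restatable}{lemma}{thinlemma}
\label{lem:thin}
Given a thin graph $H$ and $T\in\Ah(H)$, after $\Oh(m)$ preprocessing a procedure $\Tour$ produces a tour of $H$ from $T$ in $\Oh(m)$ space. Every interval of its execution in which $W$ moves are produced takes $\Oh(W)+\polylog$ time.
\end{restatable}

A tour may pass through an arborescence several times. The procedure designates exactly one of these moments as the \emph{visit} of this arborescence.

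\begin{restatable}{lemma}{navlemma}
\label{lem:navigate}
Let $H$ and $T$ be as in \Cref{lem:thin}, let $R,R'\in\Ah(H)$, and let $Q\subseteq H$ be a cube of dimension $d$. In $\Oh(m^4)$ time and $\Oh(m)$ space we can decide which of $R$ and $R'$ is visited first, construct the state of $\Tour$ at the visit of $R$, count the members of $Q$ visited no later than $R$, and find the $i$-th visited member of $Q$ for a given $i$.
\end{restatable}

The third lemma is proved in \Cref{sec:cores}.

\begin{restatable}{lemma}{corelemma}
\label{lem:core}
The following can be constructed in $\Oh(m)$ space:
\begin{enumerate}[(a)]
\item for any subgraph $G$ of $\G$ and any $T\in\Ah(G)$, a core of $G$ containing $T$, in $\Oh(m^3)$ time;
\item some core of $\G$, in $\Oh(m)$ time.
\end{enumerate}
\end{restatable}

An \emph{instance} is a pair $(G,T)$, where $G$ is a subgraph of $\G$ and $T\in\Ah(G)$. The initial instance has $G=\G$. It uses the core from part (b), and $T$ is any arborescence of this core. All other instances use the core from part (a).

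Let $H$ be the core of an instance $(G,T)$. For an exit $e$, let $G_e$ be obtained from $G|\{e\}$ by deleting all exits whose identifiers are smaller than that of $e$. By \Cref{prop:exit},
\begin{equation}
\label{eq:partition}
\Ah(G)\text{ is the disjoint union of }\Ah(H)\text{ and the sets }\Ah(G_e).
\end{equation}
For every member $R$ of $Q_e$ we have $R\oplus e\in\Ah(G_e)$, because $R$ contains no exit. We select one such member $R_e$ as the \emph{port} of $e$.

\begin{lemma}
\label{lem:ports}
If $H$ has $s\geq1$ exits, we can choose the ports so that cutting the tour of $H$ from $T$ just after their visits gives $s+1$ parts with at least $\Delta$ visits each. The ports can be generated one by one, in the order of their visits, in $\Oh(m^6)$ total time and $\Oh(m)$ space.
\end{lemma}

\begin{proof}
We keep a position in the tour, initially its beginning, and proceed in $s$ rounds. An exit is \emph{waiting} if it has no port at the start of the round. For each waiting exit $e$ we find the $\Delta$-th member of $Q_e$ visited after the current position. The earliest of these candidates, with ties broken by identifier, becomes the port of its exit. The position then advances to just after its visit.

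In one round the position passes at least $\Delta$ visits, but at most $\Delta$ members of the cube of any waiting exit. Each cube has $2^d\geq(s+1)\Delta$ members. So the candidates always exist, and at least $\Delta$ members of the last cube are visited after the last port. We apply \Cref{lem:navigate} $\Oh(m^2)$ times. We store only the waiting exits, the latest port and the best candidate so far.
\end{proof}

\begin{algorithm}[H]
\caption{$\Walk(G,T)$}
Construct the core $H$ of the instance $(G,T)$\;
Follow the tour of $H$ from $T$, and just after the visit of each port $R_e$ do\;
\Indp
move down by flipping in $e$\;
$\Walk(G_e,R_e\oplus e)$\;
move up to $R_e$\;
\Indm
\end{algorithm}

The ports cut the tours of the cores into \emph{segments}, where a core without exits gives one segment. The whole walk is a sequence of segments with a single move between any two consecutive ones.

\begin{lemma}
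\label{lem:walk}
On the initial instance, $\Walk$ has recursion depth at most $m$ and produces a tour of $\G$. If the initial core has an exit, then every segment contains at least $\Delta$ visits.
\end{lemma}

\begin{proof}
The graph $G_e$ has fewer edges than $G$, as it lacks the edges of $H$ that enter the head of $e$. This bounds the depth, and by~\eqref{eq:partition} and induction the result is a tour. For cores with exits, the last claim is \Cref{lem:ports}. If the core of some $G_e$ has no exits, then its only segment visits all of $\Ah(G_e)$. This set contains $R\oplus e$ for all members $R$ of $Q_e$, so it has at least $2^{d-1}\geq\Delta$ elements.
\end{proof}

In \Cref{sec:delay} we generate this tour at the pace required by \Cref{lem:queue}.

\section{Chain Decomposition}
\label{sec:chains}

Let $T$ be an arborescence of a graph $G$ with at most $m$ edges. A node $x\neq r$ is a \emph{link} if it has exactly one child $y$ in $T$ and exactly two incoming edges in $G$: its edge in $T$, and a \emph{back edge} $(y,x)$. The remaining nodes other than $r$ are \emph{joints}, and $k(G,T)$ is their number. A \emph{chain} is a maximal path $c_1,\ldots,c_L$ of $T$ in which $c_1,\ldots,c_{L-1}$ are links and $c_L$ is a joint. Leaves are joints, so the $k(G,T)$ chains partition the nodes other than $r$. The parent of $c_1$ is a joint or the root.

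An arborescence that uses the back edge entering $c_i$ cannot use the edge of $T$ entering $c_{i+1}$. This gives the \emph{suffix property}: in any arborescence, the links of a chain that use their back edges are $c_j,\ldots,c_{L-1}$ for some $1\leq j\leq L$, and if $j<L$ then $c_L$ uses an edge outside $T$. An arborescence is determined by giving, for each chain, the index $j$ and the edge entering $c_L$. Therefore, whether or not $G$ is trimmed,
\begin{equation}
\label{eq:upper}
|\Ah(G)|\leq m^{2k(G,T)}.
\end{equation}

The next lemma is a converse for trimmed graphs. Its first two steps adapt the chain decomposition of Gawrychowski and Knapik~\cite{GK26}. Related bounds, stated in terms of leaves, are due to Daligault and Thomass\'e~\cite{DT09}.

\begin{lemma}
\label{lem:cube}
Given a trimmed graph $G$, we can find in linear time a cube in $G$ of some dimension $\delta$ such that $k(G,T)=\Oh(\delta^2)$ for every $T\in\Ah(G)$.
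\end{lemma}

\begin{proof}
Take $A$ and $B$ from \Cref{lem:divergent}. Let $Z$ be the set of nodes entered by an edge outside $A$ that is valid at $A$, or by an edge outside $B$ that is valid at $B$. Let $z=|Z|$.

\emph{Finding the cube.} By symmetry, assume that the first alternative holds for at least $z/2$ nodes, and pick one such edge $(u,v)$ for each of them. As $v$ is not an ancestor of $u$ in $A$, the node $u$ precedes $v$ in the left-to-right or in the right-to-left preorder of $A$. In one of these two orders, at least $z/4$ picked edges go forward. Together with $A$ they form a cube of dimension $\delta\geq z/4$.

\emph{Counting the joints of $A$.} Consider a node $x\notin Z$ other than $r$. Every edge is valid at $A$ or at $B$, so all edges entering $x$ belong to $A\cup B$. Hence there are exactly two, one from each tree, and neither is valid at the other tree. That is,
\begin{quote}
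$(*)$ the parent of $x$ in $B$ is a proper descendant of $x$ in $A$, and the parent of $x$ in $A$ is a proper descendant of $x$ in $B$.
\end{quote}
So all leaves of $A$ lie in $Z$, and at most $z$ nodes have several children in $A$. Remove these nodes, $Z$ and $r$ from $A$. What remains is at most $2z$ paths, as the last node of each path has a removed child.

Let $x_1,\ldots,x_s$ be one of them. By $(*)$, for $i<s$ there is a path $P_i$ from $x_{i+1}$ to $x_i$ in $B$. These are consecutive pieces of a single path of $B$, so at most $z$ of them have an inner node in $Z$. On any other $P_i$, by $(*)$ every edge leads from a node to one of its proper ancestors in $A$. As $x_i$ is the parent of $x_{i+1}$ in $A$, such a path $P_i$ is a single edge, and $x_i$ is a link. Hence $k(G,A)\leq 2z+2z(z+1)$.

\emph{Passing to $T$.} Consider a chain $c_1,\ldots,c_L$ of $A$, and let $T$ use the back edges entering $c_j,\ldots,c_{L-1}$. Take $i\notin\{1,j-1,j,L-1,L\}$ such that no joint of $A$ is a child of $c_i$ in $T$. The only links of $A$ that receive an edge from $c_i$ are $c_{i-1}$ and $c_{i+1}$. If $i<j-1$, then the only child of $c_i$ in $T$ is $c_{i+1}$, and if $i>j$, then it is $c_{i-1}$. In both cases, the edge outside $T$ that enters $c_i$ comes from this child, so $c_i$ is a link of $T$. We excluded at most five nodes per chain and one node per joint of $A$. Thus $k(G,T)\leq 6k(G,A)=\Oh(\delta^2)$.
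\end{proof}

For an arbitrary graph $G$, let $\delta(G)$ be the dimension of the cube found in $\Trim(G)$. Adding back the edges that disappeared by merging gives a cube in $G$ of the same dimension. By \eqref{eq:upper} and \Cref{lem:cube}, for every arborescence $T$,
\begin{equation}
\label{eq:bounds}
2^{\delta(G)}\leq|\Ah(G)|\leq m^{\Oh(\delta(G)^2)}
\qquad\text{and}\qquad
k(\Trim(G),T)=\Oh(\log^2|\Ah(G)|).
\end{equation}
In particular, a thin graph has $\polylog$ chains after trimming.

\section{Tours of Thin Graphs}
\label{sec:thin}

In this section we prove the following lemma, and then \Cref{lem:navigate}.

\thinlemma*

\paragraph{Eliminating a chain.}
The procedure is recursive. Its arguments are a trimmed graph $G$, initially $\Trim(H)$, and an arborescence $T$ of $G$. We write $k=k(G,T)$. Let $C=c_1,\ldots,c_L$ be the chain that ends in the last leaf of $T$ in preorder, and let $a$ be the parent of $c_1$. The nodes outside $C$ span a subtree of $T$, and every edge from $C$ to one of them enters a joint.

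A \emph{setting} is a choice of one incoming edge for each node of $C$ that contains no cycle. By the suffix property, the settings are as follows.
\begin{itemize}
\item The default setting consists of edges of $T$.
\item Let $f=(u,c_L)$ be an edge outside $T$. Put $j_u=i+1$ if $u=c_i$, and $j_u=1$ if $u\notin C$. For $j_u\leq j\leq L$, the setting $(f,j)$ consists of $f$, the back edges entering $c_j,\ldots,c_{L-1}$, and the edges of $T$ entering $c_1,\ldots,c_{j-1}$.
\end{itemize}
Every setting $\sigma$, together with the edges of $T$ that enter the nodes outside $C$, forms an arborescence $T_\sigma$. The sets $\Ah(G|\sigma)$ partition $\Ah(G)$. We recurse on $\Trim(G|\sigma)$ and $T_\sigma$, and omit the second argument in the pseudocode. For the default setting we denote this graph by $G_0$. For $\sigma=(f,j)$ it depends only on $j$ and on the tail $u$ of $f$, and we denote it by $G_{u,j}$.

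\begin{algorithm}[H]
\caption{$\Tour(G,T)$}
\If{$n(G)=1$}{visit the current arborescence and \Return\;}
$\Tour(G_0)$\;
\ForEach{tail $u$ of an edge outside $T$ that enters $c_L$}{
  let $f_1,\ldots,f_p$ be the edges from $u$ to $c_L$ outside $T$\;
  \For{$j=L,L-1,\ldots,j_u$}{
    move down by flipping in $f_1$ if $j=L$, and the back edge entering $c_j$ otherwise\;
    $\Tour(G_{u,j})$\;
    \For{$q=2,\ldots,p$}{
      move down by flipping in $f_q$, call $\Tour(G_{u,j})$, and move up\;
    }
  }
  move up $L-j_u+1$ times\;
}
\end{algorithm}

The moves made by the call itself traverse a tree on the arborescences $T_\sigma$. By induction, the recursive calls attach to each $T_\sigma$ a tree that spans $\Ah(G|\sigma)$. So we obtain a tour, and every arborescence is visited once.

The number of chains strictly decreases in each recursive call. Indeed, the joint $c_L$ disappears, and we claim that a link $x$ that survives the trimming is still a link. Its back edge $(y,x)$ is useful, so by the suffix property $y$ has a useful incoming edge outside $T$ and survives too. The nodes of $C$ have no children outside $C$, and all other merged nodes are merged into their parents in $T$. Hence $y$ is still the only child of $x$, which proves the claim.

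\paragraph{Runs.}
We cannot afford to construct a graph for every setting, so we group together settings that give the same graph. Fix a tail $u\notin C$. A joint $w\notin C$ is \emph{relevant} if $a$ or $u$ can be reached from $r$ by a path that avoids $w$ and $C$. In $G|(f,j)$, a path can enter $C$ only from $a$ or $u$. So all edges from $C$ to irrelevant joints are useless there, for every $j$.

After the nodes of $C$ are merged, the graphs for $j$ and $j+1$ differ only in the tails of the edges that left $c_j$. Therefore $G_{u,j}=G_{u,j+1}$ unless $c_j$ has an edge to a relevant joint. We divide the iteration for $u$ into \emph{runs}, starting a new run at $j=L$ and at every $j<L$ for which $c_j$ has such an edge. For $u\in C$ we have $G_{u,j}=G_0$ for all $j$, and the whole iteration is one run. The default setting is also one run. All recursive calls in a run have the same argument, which we construct once.

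\begin{lemma}
\label{lem:runs}
During any interval of the execution that contains $W$ visits, a fixed call with $k$ chains starts $\Oh(k^2(W+1)^{3/4})$ runs.
\end{lemma}

\begin{proof}
We first prove two claims for an arbitrary integer $\theta\geq1$.

\emph{For all but $k\theta+1$ tails $u$, the iteration for $u$ contains at least $\theta$ visits.}
Exclude the root and the last $\theta$ nodes of every chain. Then $u=x_i$ for some chain $x_1,\ldots,x_s$ with $s-i\geq\theta$. If this chain is $C$, then $j$ takes $s-i$ values. Otherwise, let $f$ be one of the edges $f_1,\ldots,f_p$ of this iteration. We show that for $i<\ell<s$ the back edge entering $x_\ell$ is useful in $G|(f,1)$. As $G$ is trimmed, it has a path from $r$ to $x_{\ell+1}$ that avoids $x_\ell$. If this path meets $C$, replace its part up to the last node in $C$ by the path to $u$ in $T$, followed by $f$ and back edges of $C$. The result lies in $G|(f,1)$ and still avoids $x_\ell$. By \Cref{prop:exit}, $G_{u,1}$ has at least $s-i$ arborescences.

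\emph{For each tail $u$, all but $k\theta+1$ of its runs contain at least $\theta$ visits.}
We may assume that $u\notin C$. Fix a relevant joint $w$, and let $J$ be the set of indices $j$ such that $c_j$ has an edge to $w$. If $a$ can be reached avoiding $w$ and $C$, then all edges from $c_1,\ldots,c_{j-1}$ to $w$ are useful in $G|(f,j)$. Otherwise $u$ can be reached in this way, and all edges from $c_j,\ldots,c_L$ to $w$ are useful. In either case, for all but $\theta$ indices $j\in J$ there are at least $\theta$ useful edges entering $w$. They lie in different arborescences. The claim follows by summing over $w$ and adding the run that starts at $j=L$.

Now consider the interval. At most two iterations over tails overlap it without being contained in it. By the first claim with $\theta=\lceil(W+1)^{1/2}\rceil$, the number of iterations that it meets is $t\leq 3+k\theta+W/\theta=\Oh(k(W+1)^{1/2})$. All but one of the runs started in the interval also end in it. By the second claim with $\theta=\lceil(W+1)^{1/4}\rceil$, the number of runs started is at most $2+t(k\theta+1)+W/\theta=\Oh(k^2(W+1)^{3/4})$.
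\end{proof}

\paragraph{Representing the graphs.}
We label the nodes once, by the preorder of the arborescence in the outermost call. In every later call, the parent of a node is its nearest surviving proper ancestor in that arborescence. So the labels remain in preorder, and every chain is an interval of the surviving labels. For each chain we store:
\begin{itemize}
\item the parent of its first node;
\item the sequence of its nodes, with the identifiers of their tree edges and back edges;
\item the sequence of edges outside $T$ that enter its joint, sorted by the labels of their current tails.
\end{itemize}
The sequences are kept in 2--3 trees, which support searching, splitting and concatenation in logarithmic worst-case time~\cite{AHU74}. A node of such a tree may carry a tag that assigns a common tail to all edges below it. The tag is pushed to the children when an operation passes through the node. Hence in logarithmic time we can delete from a sequence all edges with tails in a given interval, or \emph{redirect} them: cut them out, give them a common new tail, and reinsert them. We make the trees persistent by path copying~\cite{DSST89}, so constructing the argument of a recursive call leaves the current graph intact. The initial representation is built in $\Oh(m)$ time by radix sorting.

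\begin{lemma}
\label{lem:setup}
Finding the next run and constructing its graph takes $(k+\log m(G))^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
We first explain how to find the nodes reachable from $r$ after deleting a given node, and possibly also $C$. Every chain is a bidirected path. So the remaining nodes split into $\Oh(k)$ strongly connected intervals: the root, whole chains, and at most two parts of one chain. An edge between different intervals is either the tree edge entering the first node of a chain, or an edge outside $T$ entering a joint. Thus $\Oh(k^2)$ searches determine which intervals are connected by an edge, and a graph search on the intervals answers the query.

The next tail $u$ and the sequence $f_1,\ldots,f_p$ are obtained by searching and splitting the sequence of $c_L$. The relevant joints are found with at most $k$ reachability queries, and the start of the next run with one search per relevant joint. The graph of a run is constructed in four steps.
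\begin{enumerate}
\item Remove $C$. In every remaining sequence, redirect the edges leaving $c_1,\ldots,c_{j-1}$ to the tail $a$, and those leaving $c_j,\ldots,c_L$ to the tail $u$. For $G_0$, redirect all of them to $a$. The other chains are still bidirected paths, so reachability queries work in the resulting graph.
\item For each joint $w$, find the intervals that are reachable without $w$. Delete from the sequence of $w$ all edges whose tails lie elsewhere, including loops. By \Cref{prop:useful}, these are exactly its useless edges.
\item By the suffix property, the nodes of a chain whose only useful incoming edge is their tree edge form a prefix of the chain. Find this prefix by binary search, testing a back edge with one reachability query. Then process the chains from the root downwards. Remove the prefix, redirect the edges leaving it to its nearest surviving ancestor, and update the stored parents.
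\item The graph is now trimmed. A former joint is now a link if it has one child, and its sequence consists of one edge coming from that child. For each such joint, concatenate its chain with the chain of the child.
\end{enumerate}
In total we perform $(k+\log m(G))^{\Oh(1)}$ operations on sequences of length at most $m(G)$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:thin}]
Apart from starting runs, a call only scans consecutive elements of the chain $C$ and of the sequences $f_1,\ldots,f_p$, making a move for each element. Scanning a whole 2--3 tree takes linear time, and scanning $t$ consecutive elements takes $\Oh(t+\log m(G))$ time. Together with \Cref{lem:runs,lem:setup}, this shows the following. In an interval with $W$ visits, a call itself spends constant time per move that it makes, plus an \emph{overhead} of
\begin{equation}
\label{eq:overhead}
(W+1)^{3/4}\,(k+\log m(G))^{\Oh(1)}.
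\end{equation}

We claim that a complete call, including its descendants, takes time linear in the number of its visits. Every call with $n(G)>1$ makes at least two recursive calls, so the numbers of calls and moves are linear. Consider the total overhead of one call with $k\geq1$ chains and $M=|\Ah(G)|$ visits. We have $m(G)\leq2M$ by \Cref{prop:exit} and $k=\Oh(\log^2M)$ by~\eqref{eq:bounds}. So the overhead is $M^{3/4}(\log 2M)^{\Oh(1)}=\Oh(M/k^2)$. Charge $\Oh(1/k^2)$ to each of the $M$ visits. As $k$ strictly decreases along the recursion, a visit is charged $\Oh(\sum_k1/k^2)=\Oh(1)$ in total. This proves the claim.

Now take an interval with $W$ moves, and hence at most $W+1$ visits. The calls contained in it take $\Oh(W+1)$ time by the claim. Every other call that overlaps it is active at one of its ends. Since $H$ is thin, the recursion depth and all values of $k$ are $\polylog$. By~\eqref{eq:overhead}, these calls have total overhead at most $\lambda(W+2)^{3/4}$ for some $\lambda=\polylog$. This is at most $W+2+\lambda^4$, as required.

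Finally, we allocate memory on a stack. The memory allocated for a run, or for the iteration over a tail, is released in constant time when it ends. Each active call then holds $\polylog$ words in addition to the initial representation, so the space is $\Oh(m)$.
\end{proof}

\navlemma*

\begin{proof}
A call visits exactly those arborescences of $H$ that contain the union $F$ of the settings chosen on the way to it. In $\Oh(m)$ time we can test whether $R$ is among them, and count the members of $Q$ among them. This count is $0$ if $F\not\subseteq Q$. Otherwise it is $2^b$, where $b$ is the number of binary nodes of $Q$ that are not entered by $F$.

A recursive call restores the current arborescence and does not change the data of its caller, so it can be skipped. We run $\Tour$ without output and enter only the calls that contain the visit we seek. We recognise these by testing $R$, or by adding up the counts of the skipped calls. To compare $R$ and $R'$, we continue until some call contains just one of them. We enter $\polylog$ calls, each with $\Oh(m^2)$ settings, and spend $\Oh(m)$ time per setting. This is $\Oh(m^4)$ in total.
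\end{proof}

\section{Constructing Cores}
\label{sec:cores}

It remains to show that cores exist and can be found efficiently.

\corelemma*

\begin{proof}[Proof of part (a)]
Let $D=\beta d^2\log m$ for a sufficiently large constant $\beta$. Start with $H=T$. While $H$ has an exit $e$ with $\delta((H+e)|\{e\})<D$, add $e$ to $H$. There are at most $m$ additions, and each is found by testing at most $m$ exits in linear time. By~\eqref{eq:bounds}, an addition creates at most $m^{\Oh(D^2)}=2^{\Oh(\log^7m)}$ new arborescences, so the final graph $H$ is thin. Since we add only exits, every edge of $H$ is useful in $H$.

Let $e=(u,v)$ be an exit of the final graph $H$. \Cref{lem:cube} gives a cube $Q$ of dimension at least $D$ in $(H+e)|\{e\}$. Let $U$ be the set of nodes from which $u$ is reachable in $Q$. As $Q$ is acyclic and contains $e$, we have $v\notin U$. The edges of $Q$ with heads in $U$ have their tails in $U$ and belong to $H$.

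Suppose that $U$ contains at least $d$ binary nodes. Take the edges of $Q$ with heads in $U$, and attach the remaining nodes one at a time by edges of $H$. This gives a cube in $H$ of dimension at least $d$. In each of its members the path to $u$ stays inside $U$, so $e$ is valid.

Otherwise, choose one incoming edge in $Q$ for every node of $U\setminus\{r\}$. This gives a partial arborescence $P\subseteq H$ that reaches $u$ but not $v$. So $e$ is valid at every arborescence of $H|P$, and it suffices to show that $\delta(H|P)\geq d$. The binary nodes of $Q$ outside $U$ give
\[
|\Ah((H+e)|P)|\geq 2^{D-d}.
\]

We claim that every edge of $H|P$ is useful in $H|P$. This is clear for the edges of $P$. For an edge $(x,w)$ with $w\notin U$, take a path in $H$ from $r$ to $x$ that avoids $w$, and replace its part up to the last node in $U$ by a path in $P$. The new path lies in $H|P$ and avoids $w$, which proves the claim.

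Thus $\Trim(H|P)$ is obtained from $H|P$ by merging alone. Let $k$ be its number of joints with respect to some arborescence. Perform the same merges in $(H+e)|P$, except that $v$ is not merged. With respect to the same arborescence, the resulting graph has at most $k+3$ joints. Indeed, if $v$ is a node of $\Trim(H|P)$, then only $v$ can become a new joint. If $v$ was merged into a node $x$ of $\Trim(H|P)$, then only $v$, $x$ and the parent of $x$ can.

Now \eqref{eq:upper} gives $2^{D-d}\leq m^{2(k+3)}$, so $k\geq(D-d)/(2\log m)-3$. On the other hand, $k=\Oh(\delta(H|P)^2)$ by \Cref{lem:cube}. Hence $\delta(H|P)\geq d$ if $\beta$ is large enough. In both cases we obtain $Q_e$ in linear time, after lowering the dimension to $d$.
\end{proof}

For the initial core we have only linear time, but there is no prescribed arborescence. We use the following fact twice. In a loopless directed graph with outdegrees at most one, each component of the underlying undirected graph has at most one cycle. So it can be $3$-coloured in linear time, which yields an independent set with at least a third of the nodes.

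\begin{proof}[Proof of part (b)]
Apply \Cref{lem:cube} to $\G$, obtaining a cube $Q$. If its dimension is less than $16(d+1)$, then $\G$ is thin by~\eqref{eq:bounds}, and it is its own core, with no exits. So assume otherwise.

Suppose that for $d$ binary nodes the two incoming edges in $Q$ are parallel. Let $H$ consist of these pairs and one edge of $Q$ entering each remaining node other than $r$. All members of this cube have the same ancestor relation. So every exit $e$ is valid at all of them, and we take $Q_e=H$.

Otherwise, let $\ell=3(d+1)$. At least $5\ell$ binary nodes have incoming edges with two different tails. We first find an arborescence with at least $\ell$ leaves. Take any member $R$ of $Q$. If it has fewer than $\ell$ leaves, then fewer than $2\ell$ nodes have a sibling in $R$. So at least $3\ell$ of the above binary nodes are only children. For such a node $x$, let $p(x)$ be its parent in $R$ and let $q(x)\neq p(x)$ be the other tail. The nodes $p(x)$ are distinct. Draw an arrow from $x$ to $x'$ when $q(x)=p(x')$, and select an independent set $X$ of size $\ell$. Switching all nodes of $X$ to their other edges gives a member of $Q$ in which $p(x)$ is a leaf for every $x\in X$.

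Now let $T$ be an arborescence with at least $\ell$ leaves. As $\G$ is trimmed, we can pick for every leaf an incoming edge outside $T$. Draw an arrow from each leaf to the tail of its picked edge if this tail is a leaf, and select an independent set of $d+1$ leaves. Let $H$ consist of $T$ and the picked edges of the selected leaves. No edge of $H$ leaves a selected leaf, so $H$ is a cube of dimension $d+1$, and it is thin. In a member of $H$, the path from $r$ to a node $u$ depends only on the edge chosen at $u$. An exit $e=(u,v)$ is valid at some member, and hence at all members that make the same choice at $u$. These include a cube $Q_e$ of dimension $d$.
\end{proof}

\section{Bounding Delay and Space}
\label{sec:delay}

We now produce the tour of \Cref{sec:details} so that \Cref{lem:queue} applies. We construct the initial core in $\Oh(m)$ time. If it has no exits, then its tour is a tour of $\G$, and \Cref{lem:thin} suffices. Otherwise, every segment has at least $\Delta$ visits by \Cref{lem:walk}.

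\paragraph{Recomputing the instances.}
We do not keep the recursion stack of $\Walk$. Number the recursive calls of each instance in the order of their ports. The \emph{address} of an instance is the sequence of at most $m$ such numbers that leads to it from the initial instance. All our constructions are deterministic, so an instance can be recomputed from its address. At each level we construct the core, generate the ports up to the required one, and replace $(G,T)$ by $(G_e,R_e\oplus e)$. By \Cref{lem:core,lem:ports}, this takes $\Oh(m^7)$ time in total and $\Oh(m)$ space.

\paragraph{Preparing a segment.}
A segment is identified by the address of its instance and its number $i\in\{0,\ldots,s\}$, where $s$ is the number of exits of the core. If $i<s$, it is followed by segment $0$ of call $i+1$. The last segment of call $i$ is followed by segment $i$ of the caller.

To \emph{prepare} a segment, we compute the move that leads to it, the state of $\Tour$ at its beginning, and the port at which it ends, if any. We also store its first arborescence as an array of incoming edges, and count the nodes at which this array differs from the port. By the previous paragraph and \Cref{lem:navigate}, identifying and preparing the next segment takes $\Oh(\Delta)$ time and $\Oh(m)$ space.

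A prepared segment is executed by resuming $\Tour$ and updating the array and the counter in constant time per move. It ends at a visit when the counter is zero, or when $\Tour$ terminates.

\paragraph{Interleaving.}
We use two workspaces of $\Oh(m)$ words. While a segment is executed in one of them, the next segment is prepared in the other, with a constant number of steps after every move. Each segment has $\Omega(\Delta)$ moves, so for a large enough constant the preparation finishes in time. The workspaces then exchange their roles.

The very first segment needs separate treatment, because we cannot locate its end during the preprocessing. We cut it in two after $\lfloor\Delta/2\rfloor$ visits. The first part needs only the $\Oh(m)$ preprocessing of \Cref{lem:thin}, and its end is recognised by counting the visits. The second part is prepared in the background like any other segment. Its initial state is obtained in $\Oh(\Delta)$ time by running another copy of $\Tour$ without output. Both parts have $\Omega(\Delta)$ moves.

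Consider an interval of the whole execution in which $W$ moves are produced. It meets $\Oh(1+W/\Delta)$ segments. By \Cref{lem:thin}, its length, including the preprocessing and the background work, is
\[
\Oh(m)+\Oh(W)+(1+W/\Delta)\cdot\polylog=\Oh(W+m).
\]
So the assumptions of \Cref{lem:queue} are satisfied, and we have proved our main result.

\mainthm*

\end{document}
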